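\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,amsfonts,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{The exact threshold for first order logic distinguishability\\ and definability of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every constant $p\in(0,1)$, we show that the number of variables needed to distinguish two independent copies of $G(n,p)$ in first order logic equals, with probability $1-o(1)$, the number of variables of the first extension axiom that fails in one of them. It takes one of two consecutive values, whose asymptotic probabilities we find. The same rule gives the number of variables needed to define $G(n,p)$ up to isomorphism. We also prove that the minimum quantifier depth of a defining sentence is concentrated on two values for all $n$.
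\end{abstract}

\section{Introduction}
\label{sc:intro}

For graphs $G_1,G_2$, let $W(G_1,G_2)$ be the minimum number of variables, and $D(G_1,G_2)$ the minimum quantifier depth, of a first order (FO) sentence that is true on $G_1$ and false on $G_2$ (both are infinite if $G_1\cong G_2$). A sentence {\it defines} $G$ if it is true on $G$ and false on every graph not isomorphic to $G$. We write $W(G)$ and $D(G)$ for the corresponding minima over defining sentences. A sentence of depth $k$ can be rewritten with $k$ variables, so $W\leq D$ in both settings; see the survey~\cite{PV}.

Let $G_n,G_n^1,G_n^2$ be independent copies of the binomial random graph $G(n,p)$ on $[n]:=\{1,\ldots,n\}$, where $p$ is a constant. Complementation preserves all the parameters we study, so we assume $0<p\leq\frac12$. By the FO 0-1 law~\cite{Fagin,Glebskii}, a sentence that tells $G_n^1$ from $G_n^2$ has to grow with $n$. We consider three questions.
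\begin{enumerate}
\item What are $W(G_n^1,G_n^2)$ and $D(G_n^1,G_n^2)$?
\item How large can ${\sf P}(G_n^1\models\varphi,\,G_n^2\not\models\varphi)$ be for a sentence $\varphi$ with $k$ variables chosen in advance? By independence, it never exceeds $\frac14$.
\item What are $W(G_n)$ and $D(G_n)$?
\end{enumerate}

For $p=\frac12$, Benjamini and Zhukovskii~\cite{BZ} proved that both parameters in the first question lie in a set of three consecutive integers with high probability ({\it whp}, that is, with probability $1-o(1)$). They also located, within four consecutive integers, the least $k$ for which the probability in the second question reaches $\frac14-o(1)$. The third question was studied by Kim, Pikhurko, Spencer and Verbitsky~\cite{KPSV}. They showed that whp $D(G_n)=\log_{1/p}n+O(\ln\ln n)$, and that $D(G_n)$ is concentrated on five values when $p=\frac12$ and $n$ runs over a certain infinite sequence. It is left open in~\cite[Section 4]{BZ} whether boundedly many values suffice for all $n$, and for other $p$.

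The lower bounds in both papers come from extension axioms. A {\it hole of size $k$} in $G$ is a pair $(S,a)$, where $S$ is a set of $k$ vertices and $a\in\{0,1\}^S$, such that no vertex outside $S$ has adjacency vector $a$ to $S$. Let $\kappa(G)$ be the minimum size of a hole. The extension axiom $\varphi_k$ says that $\kappa(G)>k$. It has $k+1$ variables and depth $k+1$. The following fact is standard~\cite[Lemma 12.7]{Libkin}.

\begin{claim}
\label{cl:extension}
Graphs satisfying $\varphi_k$ agree on all sentences with $k+1$ variables.
\end{claim}

Arbitrarily large graphs satisfy $\varphi_k$, so the claim gives
\begin{equation}
W(G_1,G_2)\geq\min\{\kappa(G_1),\kappa(G_2)\}+1,\qquad W(G)\geq\kappa(G)+1.
\label{eq:trivial}
\end{equation}
We prove that for random graphs both inequalities are whp equalities.

Call every $0/1$-vector {\it admissible} if $p=\frac12$, and only all-ones vectors if $p<\frac12$. A hole $(S,a)$ is admissible if $a$ is. The expected number of admissible holes of size $k$ in $G_n$ is
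$$
\mu_k=2^k{n\choose k}(1-2^{-k})^{n-k}\ \text{ if }p=\tfrac12,\qquad
\mu_k={n\choose k}(1-p^k)^{n-k}\ \text{ if }p<\tfrac12.
$$
Let $h=h(n)$ be the least $k\geq1$ with $\mu_k\geq 1/n$, and set $\mu:=\mu_h$. We will see that $h=\log_{1/p}n-2\log_{1/p}\ln n+O(1)$.

\begin{theorem}
\label{th:dist}
Let $p\in(0,\frac12]$ be a constant.
\begin{enumerate}
\item Whp
$$
W(G_n^1,G_n^2)=D(G_n^1,G_n^2)=\min\{\kappa(G_n^1),\kappa(G_n^2)\}+1.
$$
This number is $h+1$ with probability $1-e^{-2\mu}+o(1)$, and $h+2$ with probability $e^{-2\mu}+o(1)$.
\item Let $\Pi_k$ be the maximum of ${\sf P}(G_n^1\models\varphi,\,G_n^2\not\models\varphi)$ over sentences $\varphi$ with $k$ variables, and let $\eta=\max\{\frac12,e^{-\mu}\}$. Then
$$
\Pi_h=o(1),\qquad \Pi_{h+1}=\eta(1-\eta)+o(1),\qquad \Pi_{h+2}=\tfrac14-o(1).
$$
The same holds with quantifier depth in place of the number of variables.
\end{enumerate}
\end{theorem}

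Thus the least number of variables that achieves $\frac14-o(1)$ is $h+1$ along sequences of $n$ with $\liminf\mu\geq\ln2$, and $h+2$ along sequences with $\limsup\mu<\ln 2$. The main step towards Theorem~\ref{th:dist} is the following answer to the third question.

\begin{theorem}
\label{th:def}
Let $p\in(0,\frac12]$ be a constant.
\begin{enumerate}
\item Whp $D(G_n)\in\{h+1,h+2\}$. Moreover, whp $D(G_n)=h+1$ if $\mu\gg n^2/\ln n$, and whp $D(G_n)=h+2$ if $\mu\ll n^2/\ln^3n$.
\item Whp $W(G_n)=\kappa(G_n)+1$. This number is $h+1$ with probability $1-e^{-\mu}+o(1)$, and $h+2$ with probability $e^{-\mu}+o(1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
\label{rm:values}
We check in Section~\ref{sc:holes} that $\mu>n^3$ outside a set of $n$ of density zero. For such $n$, all four parameters equal $h+1$ whp. We also check that $\mu\to1$ along a subsequence, so the two values in Theorem~\ref{th:dist} and in part~2 of Theorem~\ref{th:def} cannot be replaced by one. If $1\ll\mu\ll n^2/\ln^3n$, then whp $D(G_n)=W(G_n)+1$, so depth and number of variables do not always agree.
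\end{remark}

We take two ideas from~\cite{BZ}: a hole can be recognised by the graph it induces, and an expectation can be tuned by enlarging a family of graphs gradually. When holes are too numerous to be recognised in this way, we look at several holes that share all but one of their vertices. A similar configuration appears in~\cite{BZ}, where each additional vertex costs a variable. Our first observation is that the additional vertices can be quantified in parallel, so that together they cost one variable and one level of depth. The second new ingredient is that every pair of vertices lies in a configuration that identifies it. We prove this by exposing the pair last and applying Suen's inequality. In the proof of part~2 of Theorem~\ref{th:def} we also identify vertices by their neighbourhoods in a known set, as in the sieves of~\cite{KPSV}.

In Section~\ref{sc:holes} we count holes. The two parts of Theorem~\ref{th:def} are proved in Sections~\ref{sc:depth} and~\ref{sc:width}, and Theorem~\ref{th:dist} is proved in Section~\ref{sc:dist}.

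\section{The extension threshold}
\label{sc:holes}

Throughout, $L=\ln n$, $q=1-p$ and $b=\ln(1/p)$. Each of our assertions says that some quantity tends to zero, so we may pass to subsequences. In particular, we may assume that either $\mu\leq n^3$ for all $n$ or $\mu>n^3$ for all $n$. Note that a given coordinate of an admissible vector is matched by a given vertex with probability exactly $p$.

If $np^k\geq 2L^2/b$, then $k\leq L/b$ and $\mu_k\leq(2n)^ke^{-(n-k)p^k}<1/n$. If $np^k=\Theta(L^2)$, then $k=(L-O(\ln L))/b$, $(1-p^k)^{n-O(k)}\sim e^{-np^k}$ and
\begin{equation}
\ln\mu_k=kL-np^k+O(L\ln L).
\label{eq:mu}
\end{equation}
The $k$ with $pL^2/(2b)<np^k\leq L^2/(2b)$ has $\mu_k\to\infty$. Hence $np^h=\Theta(L^2)$, which gives the stated estimate of $h$, and (\ref{eq:mu}) applies to $k=h+O(1)$. Since $\mu\geq1/n$, we have $np^h\leq(1+o(1))hL$, and so $\mu_{h+1}=e^{\Omega(L^2)}$.

If $\mu\leq n^3$, then (\ref{eq:mu}) gives $n=bh^2p^{-h}(1+O(\ln h/h))$, and such $n$ form a set of density zero. As $n$ runs from $\frac12bj^2p^{-j}$ to $2bj^2p^{-j}$, the value of $\mu_j$ passes from $e^{\Omega(L^2)}$ to $e^{-\Omega(L^2)}$, with consecutive ratios $1+o(1)$. At a point where $\mu_j=1+o(1)$ we have $h=j$. This justifies Remark~\ref{rm:values}.

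Suppose that $k\in\{h-1,h\}$ and $\mu_k\leq n^3$. Then $np^k\geq(1-o(1))kL$. Non-admissible vectors exist only if $q>p$, and so
\begin{equation}
{\sf P}(G_n\text{ has a non-admissible hole of size }k)\leq(2n)^ke^{-(n-k)p^{k-1}q}=o(1)
\label{eq:nonadm}
\end{equation}
in that case. Every hole extends to holes of all larger sizes, and $\mu_{h-1}<1/n$. Therefore
\begin{equation}
\text{whp}\quad\kappa(G_n)\geq h.
\label{eq:kappa}
\end{equation}

\begin{claim}
\label{cl:holes}
Let $\mu\leq n^3$, and let $X$ be the number of admissible holes of size $h$ in $G_n$.
\begin{enumerate}
\item For every fixed $r$, ${\sf E}X(X-1)\cdots(X-r+1)=(1+o(1))\mu^r$.
\item Whp no two distinct admissible holes of size $h$ share more than $h/2$ vertices.
\end{enumerate}
\end{claim}

\begin{proof}
Put $\lambda=np^h=(1+o(1))hL$. A {\it candidate} is a pair $(S,a)$ with $|S|=h$ and $a$ admissible. There are $(1+o(1))\mu e^{\lambda}$ candidates. Take distinct candidates $(S^l,a^l)$, $l\in[r]$. Let $B_l$ be the event that a fixed vertex outside $\bigcup_jS^j$ has vector $a^l$ to $S^l$. These outside vertices behave independently, so
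\begin{equation}
{\sf P}\Bigl(\text{all $r$ candidates are holes}\Bigm| G_n\bigl[\textstyle\bigcup_jS^j\bigr]\Bigr)\leq(1+o(1))\prod_{l=1}^rg_l,
\label{eq:joint}
\end{equation}
where $g_l=\exp\bigl(-n{\sf P}(B_l\setminus\bigcup_{j<l}B_j)\bigr)\leq1$. Let $s$ be the maximum of $|S^l\cap S^j|$ over $j<l$, with $s=0$ for $l=1$. Then $g_l\leq\exp(-\lambda(1-rp^{h-s}))$. Given the earlier candidates, at most $r4^hn^{h-s}$ choices of the $l$th one have a given value of $s$. Fix a constant $C$ with $rp^C\leq\frac14$, and sum $g_l$ over the choices of the $l$th candidate.
\begin{itemize}
\item If $s\leq h/2$, then $g_l\leq(1+o(1))e^{-\lambda}$. These choices contribute at most $(1+o(1))\mu$.
\item The choices with $h/2<s\leq h-C$ contribute at most $e^{hL/2-3\lambda/4+O(L)}=e^{-\Omega(L^2)}$.
\item The choices with $s>h-C$ contribute $e^{O(L)}$. For $l=2$ they contribute only $e^{-\Omega(L^2)}$, because distinct candidates satisfy ${\sf P}(B_2\setminus B_1)\geq qp^h$.
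\end{itemize}
If two candidates in an $r$-tuple share more than $h/2$ vertices, we may reorder the tuple so that they come first. Hence all such tuples contribute $e^{-\Omega(L^2)}=o(\mu^r)$ to the factorial moment. For $r=2$ this proves part~2. The other tuples contribute at most $(1+o(1))\mu^r$.

For the lower bound, note that all but an $o(1)$ fraction of the tuples consist of disjoint sets. Such a tuple consists of holes with probability at least $(1-rp^h)^n(1-r^2hp^h)\sim e^{-r\lambda}$, where the second factor accounts for the vertices inside the sets.
\end{proof}

If $\mu$ has a finite limit, then $X$ is asymptotically Poisson by the method of moments. If $\mu\to\infty$, then $X/\mu\to1$ in probability by Chebyshev's inequality. Together with (\ref{eq:nonadm}) and (\ref{eq:kappa}), this gives
\begin{equation}
{\sf P}(\kappa(G_n)=h)=1-e^{-\mu}+o(1)\qquad\text{when }\mu\leq n^3.
\label{eq:poisson}
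\end{equation}
We will also use the following case of (\ref{eq:joint}), again for $\mu\leq n^3$. Two candidates that share at most $h/2$ vertices are both holes with probability at most $(1+o(1))e^{-2np^h}$, even conditionally on the graph induced by their union.

\section{Proof of Theorem~\ref{th:def} part 1}
\label{sc:depth}

The upper bounds follow from the next claim.

\begin{claim}
\label{cl:pairs}
Let $k\in\{h,h+1\}$ satisfy $\mu_k\gg n^2/L$ and $\mu_{k-1}\leq n^3$. Then whp, for every ordered pair $(u,v)$ of distinct vertices of $G_n$, there is a formula $\sigma_{uv}(x_1,x_2)$ of depth $k-1$, with $k+1$ variables, that is satisfied by $(u,v)$ and by no other pair.
\end{claim}

The formula will say that its arguments begin a certain configuration, which we call a flower. In Section~\ref{sc:expectation} we choose a family of types of flowers. We then show that no type from this family occurs twice (Section~\ref{sc:unique}), and that every pair begins a flower of one of these types (Section~\ref{sc:moments}). The formulas and the defining sentence are written in Section~\ref{sc:sentence}. The lower bound is proved in Section~\ref{sc:lower}.

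\subsection{Expectation}
\label{sc:expectation}

Let $k$ be as in Claim~\ref{cl:pairs}. Let $m\geq1$ be a constant, to be chosen below, and put $t=k-1+m$. We call the positions $1,\ldots,k-1$ the {\it core}, and the positions $k,\ldots,t$ the {\it petals}. Let $\mathcal{E}$ be the set of all pairs of positions except $\{1,2\}$ and the pairs of two petals. A {\it shape} is a map $F:\mathcal{E}\to\{0,1\}$. A tuple $\mathbf{w}=(w_1,\ldots,w_t)$ of distinct vertices has shape $F$ if $F(\{i,j\})$ is the adjacency of $w_i$ and $w_j$ for all $\{i,j\}\in\mathcal{E}$. For $d\in(0,1)$, let
$$
\omega_d(F)=d^{|F^{-1}(1)|}(1-d)^{|F^{-1}(0)|}.
$$
This is a probability distribution on shapes.

A {\it type} is a pair $(F,a)$, where $F$ is a shape and $a\in\{0,1\}^t$ is admissible. A vertex $z$ outside $\mathbf{w}$ {\it fills} $(\mathbf{w},a)$ if its adjacency to $w_i$ equals $a_i$ for all $i$ in the core and for at least one petal $i$. This happens with probability
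$$
\beta=p^{k-1}(1-q^m),\qquad\text{and}\quad n\beta=\Theta(L^2).
$$
The tuple $\mathbf{w}$ is a {\it flower of type $(F,a)$} if it has shape $F$ and no vertex fills $(\mathbf{w},a)$.

Suppose that $\mathbf{w}$ and $\mathbf{w}'$ share $s$ vertices. Let $B$ and $B'$ be the events that a fixed vertex outside both tuples fills $(\mathbf{w},a)$ and $(\mathbf{w}',a')$ respectively, and let $\gamma={\sf P}(B\cap B')$. With $\varepsilon:=p^{2m}$, we have
\begin{equation}
\gamma\leq\beta p^{k-1-s},\qquad\text{and}\qquad\gamma\leq(1-\varepsilon)\beta\ \text{ if }B\neq B'.
\label{eq:gamma}
\end{equation}
The first bound holds because at least $k-1-s$ core vertices of $\mathbf{w}'$ lie outside $\mathbf{w}$. The second one holds for the same reason if some core vertex of $\mathbf{w}'$ lies outside $\mathbf{w}$, since then $\gamma\leq p\beta$. Otherwise the two tuples have at most $t+m$ vertices in total. The event $B'\setminus B$ is non-empty, as ${\sf P}(B)={\sf P}(B')$, so its probability is at least $p^{t+m}\geq\varepsilon\beta$.

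The event $B$ depends on the adjacency to every vertex of $\mathbf{w}$, so it determines the vertex set of $\mathbf{w}$. For a given $\mathbf{w}$ it also determines $a$. Finally,
\begin{equation}
{\sf P}(\text{no vertex outside both tuples fills either of them})\leq(1+o(1))e^{-2n\beta+n\gamma},
\label{eq:two}
\end{equation}
and this event is independent of the shapes of the two tuples.

Call a type $(F,a)$ {\it good} if
\begin{itemize}
\item[(G1)] the $m$ vectors $(F(\{i,j\}))_{i<k}$, where $j$ is a petal, and the vector $(a_i)_{i<k}$ are pairwise distinct;
\item[(G2)] for every non-identity permutation $\pi$ of $[t]$, there is $e\in\mathcal{E}$ with $\pi e\in\mathcal{E}$ and $F(e)\neq F(\pi e)$.
\end{itemize}
For constant $d$ and $F$ sampled from $\omega_d$, the type $(F,a)$ is good with probability $1-o(1)$, uniformly in $a$. This is clear for (G1). For (G2) we use the usual greedy argument, as in~\cite{KPSV}. If $\pi$ moves $j\geq2$ positions, then it moves at least $j(t-2)/2$ pairs $e$, and all but $O(1)$ of them have $e,\pi e\in\mathcal{E}$. Among these we can select $jt/7$ pairs for which the sets $\{e,\pi e\}$ are disjoint. So (G2) fails with probability at most $\sum_{j\geq2}t^j(d^2+(1-d)^2)^{jt/7}=o(1)$.

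The {\it weight} of a type is
$$
M(F,a)={n\choose t-2}\omega_p(F)(1-\beta)^{n-t+2}.
$$

\begin{claim}
\label{cl:family}
After passing to a subsequence, there are a constant $m$ and a family $\mathcal{F}$ of good types such that
$$
\max_{\theta\in\mathcal{F}}M(\theta)=e^{-\Omega(L^2)},\qquad M:=\sum_{\theta\in\mathcal{F}}M(\theta)=4L+o(1).
$$
\end{claim}

\begin{proof}
It is enough to find a family with the first property and total weight at least $4L$, since we may then delete types one at a time. By (\ref{eq:mu}) and the assumptions on $k$, we may assume that $np^k/(kL)\to c\in[p,1]$. Put $c_m=c(1-q^m)/p$. Then $n\beta=(c_m+o(1))kL$ and
\begin{equation}
\ln M(F,a)=(1-c_m)bk^2+\ln\omega_p(F)+o(L^2).
\label{eq:weight}
\end{equation}

If $c=1$, take $m=1$ and all good types. The first property follows from (\ref{eq:weight}) and $\omega_p(F)\leq q^{|\mathcal{E}|}$. The total weight is $(1+o(1))\mu_kk^2/n^2\gg L$.

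Now let $c<1$. We have $c_1=c$ and $c_m\to c/p\geq1$ as $m\to\infty$. Let $m$ be the least integer with $c_m>\frac12$. If $m\geq2$, then $c_m\leq(1+q)c_{m-1}<1$. So in any case $0<2(1-c_m)b<b$. Put
$$
I(d)=d\ln\frac dp+(1-d)\ln\frac{1-d}{q},\qquad H(d)=-d\ln d-(1-d)\ln(1-d).
$$
On $[p,1]$ the function $I$ increases continuously from $0$ to $b$. Taking $d$ slightly below the solution of $I(d)=2(1-c_m)b$, we get
\begin{equation}
I(d)<2(1-c_m)b<I(d)+H(d).
\label{eq:d}
\end{equation}
Take the good types $(F,a)$ in which $a$ is the all-ones vector and $\bigl||F^{-1}(1)|-d|\mathcal{E}|\bigr|\leq k^{3/2}$. Their shapes have total $\omega_d$-measure $1-o(1)$, and each of them satisfies
$$
\ln\omega_p(F)=-(I(d)+H(d))\frac{k^2}2+o(L^2),\qquad \ln\frac{\omega_p(F)}{\omega_d(F)}=-I(d)\frac{k^2}2+o(L^2).
$$
By (\ref{eq:weight}) and (\ref{eq:d}), each weight is $e^{-\Omega(L^2)}$, and the total weight is $e^{\Omega(L^2)}$.
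\end{proof}

We fix $m$ and $\mathcal{F}$, and we let $C$ be a sufficiently large constant.

\subsection{Uniqueness}
\label{sc:unique}

\begin{claim}
\label{cl:unique}
Whp $G_n$ has at most one flower of each type from $\mathcal{F}$.
\end{claim}

\begin{proof}
We count pairs $\mathbf{w}\neq\mathbf{w}'$ of flowers of the same type $\theta=(F,a)\in\mathcal{F}$ that share $s$ vertices. There are at most $n^t\cdot(2t)^tn^{t-s}$ choices of the two tuples. Note that $n^t\omega_p(F)e^{-n\beta}=e^{o(L^2)}M(\theta)$.

Let $s\leq t-C$. Both tuples have shape $F$ with probability at most $\omega_p(F)^2p^{-{s\choose2}}$, and $n^{-s}p^{-{s\choose2}}\leq1$ because $p^{-t/2}\leq n$. By (\ref{eq:gamma}) and (\ref{eq:two}), the expected number of pairs is at most
$$
e^{o(L^2)}\exp(n\beta p^{C-m})\sum_{\theta\in\mathcal{F}}M(\theta)^2.
$$
By Claim~\ref{cl:family}, this is $e^{-\Omega(L^2)}$ when $C$ is large.

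Let $s>t-C$. By (G2), two different orderings of the same vertex set cannot both have shape $F$. So we may assume that the vertex sets differ, and then $B\neq B'$. Given $\mathbf{w}$, there are $e^{o(L^2)}$ choices of $\mathbf{w}'$. By (\ref{eq:gamma}) and (\ref{eq:two}), the expected number of pairs is at most
$$
e^{o(L^2)}\sum_{(F,a)\in\mathcal{F}}n^t\omega_p(F)e^{-(1+\varepsilon)n\beta}=e^{o(L^2)}Me^{-\varepsilon n\beta}=e^{-\Omega(L^2)}.\qedhere
$$
\end{proof}

\subsection{The second moment and Suen's inequality}
\label{sc:moments}

\begin{claim}
\label{cl:exist}
Whp every ordered pair of distinct vertices of $G_n$ is the pair $(w_1,w_2)$ of a flower with a type from $\mathcal{F}$.
\end{claim}

We use Janson's version~\cite[Theorem 2]{Janson} of Suen's inequality~\cite{Suen}. Suppose that events $A_i$ have a dependency graph, meaning that two disjoint sets of events with no edges between them are independent. Then
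\begin{equation}
{\sf P}(\text{no }A_i\text{ occurs})\leq\exp\Bigl(-\sum_i{\sf P}(A_i)+\Delta e^{2\delta}\Bigr).
\label{eq:suen}
\end{equation}
Here $\Delta$ is the sum of ${\sf P}(A_i\cap A_j)$ over the edges $\{i,j\}$, and $\delta$ is the maximum over $i$ of the sum of ${\sf P}(A_j)$ over the neighbours $j$ of $i$.

\begin{proof}[Proof of Claim~\ref{cl:exist}]
Add to $G_n$ two new vertices $u^*,v^*$, and join each of them to each vertex of $[n]$ independently with probability $p$. The pair $u^*v^*$ is irrelevant, since $\{1,2\}\notin\mathcal{E}$. An {\it index} $i$ consists of an increasing tuple $\tau^i$ of $t-2$ vertices of $[n]$ and an admissible vector $a^i\in\{0,1\}^t$. Let $A_i$ be the event that, in the enlarged graph, $(u^*,v^*,\tau^i)$ is a flower of some type $(F,a^i)\in\mathcal{F}$. Then
$$
{\sf P}(A_i)=\nu_i(1-\beta)^{n-t+2},\quad\text{where }\nu_i=\sum_{F:\,(F,a^i)\in\mathcal{F}}\omega_p(F),\qquad\text{and}\quad\sum_i{\sf P}(A_i)=M.
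$$
Let $N_i$ be the set of $z\in[n]\setminus\tau^i$ that meet the filling condition when positions $1$ and $2$ are disregarded. A given $z\notin\tau^i$ lies in $N_i$ with probability $\beta_0=\beta/p^2$. The set $Q_i=\tau^i\cup N_i$ is determined by $G_n$. Given $G_n$, the event $A_i$ depends only on the pairs between $\{u^*,v^*\}$ and $Q_i$. Put $\rho_i={\sf P}(A_i\mid G_n)$ and
$$
\Lambda=\sum_i\rho_i,\qquad
\Delta_1=\sum_{i\neq j:\ Q_i\cap Q_j\neq\emptyset}{\sf P}(A_i\cap A_j\mid G_n),\qquad
\Delta_2=\sum_{i,j:\ Q_i\cap Q_j\neq\emptyset}\rho_i\rho_j,
$$
where the last sum includes $i=j$. We first show that
\begin{equation}
\text{whp}\qquad\Lambda\geq3.5L,\qquad\Delta_1\leq1,\qquad\Delta_2\leq1.
\label{eq:typical}
\end{equation}

Define $\tilde A_j$ in the same way as $A_j$, but with another independent pair of new vertices in place of $u^*,v^*$. Then $\rho_i\rho_j={\sf P}(A_i\cap\tilde A_j\mid G_n)$. So ${\sf E}\Delta_1$ and ${\sf E}\Delta_2$ are both sums of the probabilities ${\sf P}(A_i\cap A'_j\cap\{Q_i\cap Q_j\neq\emptyset\})$. In the first sum $A'_j=A_j$ and $i\neq j$, and in the second one $A'_j=\tilde A_j$. We bound the two sums together.

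Let $s=|\tau^i\cap\tau^j|$. The two full tuples share at most $s+2$ vertices. Both have suitable shapes with probability at most $\nu_i\nu_jp^{-{s+2\choose2}}$, and with probability exactly $\nu_i\nu_j$ if $s=0$. By (\ref{eq:gamma}) and (\ref{eq:two}),
\begin{equation}
{\sf P}(A_i\cap A'_j)\leq(1+o(1)){\sf P}(A_i){\sf P}(A_j)\,p^{-{s+2\choose2}}\exp(n\beta p^{k-3-s}),
\label{eq:AiAj}
\end{equation}
and ${\sf P}(A_i\cap A'_j)\leq(1+o(1)){\sf P}(A_i){\sf P}(A_j)$ if $s=0$. We consider three ranges of $s$.

\smallskip
{\it The case $s=0$.} If $Q_i$ meets $Q_j$, then some vertex $z$ lies in $N_i\cap N_j$, in $N_i\cap\tau^j$, or in $N_j\cap\tau^i$. For a given $z$, each of these events is independent of the two shapes and of the event in (\ref{eq:two}) with $z$ left out. By the union bound over $z$, this case contributes at most $(1+o(1))(n\beta_0^2+2t\beta_0)M^2=o(1)$.

\smallskip
{\it The case $1\leq s\leq t-C$.} The probability ${\sf P}(A_j)$ does not depend on $\tau^j$. So, for given $i$ and $s$, the sum of ${\sf P}(A_j)$ is at most $M(t^2/n)^s$. Moreover, $p^{-{s+2\choose2}}=p^{-1}p^{-s(s+3)/2}$ and $p^{-(s+3)/2}\leq n^{1/2+o(1)}$. By (\ref{eq:AiAj}), a given $s$ contributes at most
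$$
O(M^2)\,n^{-s/3}\exp(n\beta p^{k-3-s}).
$$
For $s\leq k/2$, the last factor is $1+o(1)$. For $s>k/2$, it is at most $\exp(n\beta p^{C-m-2})$, which is less than $n^{k/12}\leq n^{s/6}$ when $C$ is large. So this case contributes $O(M^2n^{-1/6})=o(1)$.

\smallskip
{\it The case $s>t-C$.} Given $i$, there are $e^{O(L)}$ choices of $j$. The two full tuples either have different vertex sets, or coincide and have $a^i\neq a^j$. Hence $B\neq B'$, and
$$
{\sf P}(A_i\cap A'_j)\leq(1+o(1))\nu_ie^{-(1+\varepsilon)n\beta}={\sf P}(A_i)e^{-\Omega(L^2)}.
$$
This case also contributes $o(1)$.

\smallskip
Thus ${\sf E}\Delta_1=o(1)$ and ${\sf E}\Delta_2=o(1)$. Furthermore, ${\sf E}\Lambda=M$ and
$$
{\sf E}\Lambda^2\leq{\sf E}\Delta_2+\sum_{i,j:\ \tau^i\cap\tau^j=\emptyset}{\sf P}(A_i\cap\tilde A_j)\leq(1+o(1))M^2.
$$
Markov's and Chebyshev's inequalities now give (\ref{eq:typical}).

For a graph $\Gamma$, let $f(\Gamma)$ be the probability that, after $u^*,v^*$ are added to $\Gamma$ as above, no flower with a type from $\mathcal{F}$ begins with $(u^*,v^*)$. We show that (\ref{eq:typical}) implies
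\begin{equation}
f(G_n-u-v)\leq n^{-3}\qquad\text{for all }u\neq v.
\label{eq:f}
\end{equation}
Fix $G_n$ satisfying (\ref{eq:typical}), and fix $u$ and $v$. Discard the indices $i$ with $\sum_{j:\,Q_j\cap Q_i\neq\emptyset}\rho_j>1$. The sum of $\rho_i$ over them is at most $\Delta_2\leq1$. Also discard the indices with $u\in\tau^i$, and those with $v\in\tau^i$. For each of these two groups, the sum of $\rho_i$ is at most $\sqrt{\Delta_2}\leq1$. Joining $i$ and $j$ when $Q_i\cap Q_j\neq\emptyset$ gives a dependency graph for the remaining events, conditionally on $G_n$. By (\ref{eq:suen}), none of them occurs with probability at most $\exp(-3.5L+3+e^2)\leq n^{-3}$. If one of them occurs, then its flower avoids $u$ and $v$, and it remains a flower when these two vertices are deleted. This proves (\ref{eq:f}).

Conditionally on $G_n-u-v$, the vertices $u,v$ are attached to this graph exactly as $u^*,v^*$ would be. So the probability that $f(G_n-u-v)\leq n^{-3}$ and $(u,v)$ begins no flower with a type from $\mathcal{F}$ is at most $n^{-3}$. The claim fails with probability at most ${\sf P}((\ref{eq:typical})\text{ fails})+n^2\cdot n^{-3}=o(1)$.
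\end{proof}

\subsection{The sentence}
\label{sc:sentence}

\begin{proof}[Proof of Claim~\ref{cl:pairs}]
Write $\mathbf{x}=(x_1,\ldots,x_{k-1})$. For $\theta=(F,a)\in\mathcal{F}$, put
$$
\sigma_\theta(x_1,x_2)=\exists x_3\ldots\exists x_{k-1}\Bigl[\psi(\mathbf{x})\wedge\bigwedge_{j=k}^t\exists y\,\bigl(\psi_j(\mathbf{x},y)\wedge\neg\exists z\,\chi_j(\mathbf{x},y,z)\bigr)\Bigr].
$$
The three quantifier-free formulas are as follows.
\begin{itemize}
\item $\psi$ says that the $x_i$ are distinct and have the adjacencies that $F$ prescribes for the core.
\item $\psi_j$ says that $y\notin\mathbf{x}$, and that $y$ has the adjacencies to $\mathbf{x}$ that $F$ prescribes for petal $j$.
\item $\chi_j$ says that $z\notin\mathbf{x}$, $z\neq y$, and $z$ has adjacency $a_i$ to each $x_i$ and adjacency $a_j$ to $y$.
\end{itemize}
The formula $\sigma_\theta$ has depth $k-1$ and $k+1$ variables, whatever $m$ is. If it holds, then the $m$ witnesses for $y$ are distinct by (G1), and together with $\mathbf{x}$ they form a flower of type $\theta$. Conversely, a flower of type $\theta$ witnesses $\sigma_\theta$, because (G1) prevents a petal from serving as $z$. So $\sigma_\theta(u,v)$ holds if and only if $(u,v)$ begins a flower of type $\theta$. It remains to apply Claims~\ref{cl:unique} and~\ref{cl:exist}.
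\end{proof}

Suppose that the conclusion of Claim~\ref{cl:pairs} holds. We show that $D(G_n)\leq k+1$. For each vertex $u$, choose any $v\neq u$ and put $\sigma_u(x)=\exists y\,\sigma_{uv}(x,y)$. This formula has depth $k$ and holds only at $u$. The following sentences have depth at most $k+1$ and are true on $G_n$:
\begin{itemize}
\item[(a)] every $x$ satisfies exactly one $\sigma_u$, and every $\sigma_u$ is satisfied by some $x$;
\item[(b)] every pair of distinct $x,y$ satisfies some $\sigma_{uv}(x,y)$;
\item[(c)] $\forall x\,(\exists y\,\sigma_{uv}(x,y)\to\sigma_u(x))$ and $\forall y\,(\exists x\,\sigma_{uv}(x,y)\to\sigma_v(y))$, for all $u\neq v$;
\item[(d)] whenever $\sigma_{uv}(x,y)$ holds, $x$ and $y$ have the same adjacency as $u$ and $v$ have in $G_n$.
\end{itemize}
Let $G'$ satisfy all of them. By (a), sending $x$ to the $u$ with $\sigma_u(x)$ gives a surjection $g:V(G')\to[n]$. For distinct $x,y$, (b) provides $u\neq v$ with $\sigma_{uv}(x,y)$, and (c) gives $g(x)=u$ and $g(y)=v$. So $g$ is injective, and it is an isomorphism by (d). Hence the conjunction of (a)--(d) defines $G_n$.

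If $\mu\gg n^2/L$, then Claim~\ref{cl:pairs} applies with $k=h$, and whp $D(G_n)\leq h+1$. If $\mu\leq n^3$, then it applies with $k=h+1$, since $\mu_{h+1}=e^{\Omega(L^2)}$, and whp $D(G_n)\leq h+2$. These two cases cover all $n$. By (\ref{eq:trivial}) and (\ref{eq:kappa}), whp $D(G_n)\geq h+1$. We have also shown that
\begin{equation}
\text{whp each vertex of $G(N,p)$ is defined by a formula with $O(\ln N)$ variables}
\label{eq:vertices}
\end{equation}
as $N\to\infty$. Here a formula with one free variable {\it defines} the set of vertices at which it holds.

\subsection{The lower bound}
\label{sc:lower}

Let $\mu\ll n^2/L^3$, so that $np^h=(1+o(1))hL$. Let $G'$ be obtained from $G_n$ by changing the adjacency of the vertices $1$ and $2$. The two graphs have different numbers of edges, so they are not isomorphic. It suffices to show that whp they agree on all sentences of depth $h+1$. Any event is at most $q/p$ times more likely for $G'$ than for $G_n$. In this section all holes have size $h$. Whp the following properties hold.
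\begin{itemize}
\item[(i)] In both graphs, for every set $T$ with $|T|\leq h-1$, every adjacency vector to $T$ is realised by more than $h$ vertices. If $|T|\leq4$, then it is realised by at least $p^4n/2$ vertices.
\item[(ii)] The two graphs have the same holes, and no hole contains both $1$ and $2$.
\item[(iii)] No two distinct holes share five vertices.
\item[(iv)] The union $U$ of the holes that contain $1$ or $2$ has at most $n/L$ vertices.
\end{itemize}

For the first part of (i), it is enough to consider $|T|=h-1$. A given vector is realised at most $h$ times with probability at most $\exp(-np^{h-1}+O(L\ln L))\leq e^{-(2-o(1))hL}$, and there are at most $(2n)^h$ choices. The second part follows from Chernoff's bound.

For (ii)--(iv), we may ignore non-admissible holes by (\ref{eq:nonadm}). Suppose that $(S,a)$ is a hole in exactly one of the graphs. Then $S$ contains exactly one of $1,2$. The other of these two vertices matches $a$ on the remaining $h-1$ vertices of $S$, and no further vertex has vector $a$. The expected number of such $(S,a)$ is $O(\mu hp^{h-1}/n)=O(\mu L^3/n^2)=o(1)$. The expected number of holes containing both $1$ and $2$ is at most $\mu h^2/n^2=o(1)$. This proves (ii). By the remark at the end of Section~\ref{sc:holes}, the expected number of pairs of holes that share between $5$ and $h/2$ vertices is $O(\mu^2(h^2/n)^5)=o(1)$. Together with Claim~\ref{cl:holes}, this proves (iii). Finally, ${\sf E}|U|\leq2\mu h^2/n=o(n/L)$.

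We now give Duplicator a winning strategy in the Ehrenfeucht game with $h+1$ rounds, which is what we need (see~\cite[Chapter 3]{Libkin}). We may assume that Spoiler never repeats a chosen vertex. Duplicator copies his moves until he chooses the second of the vertices $1,2$. At that moment, let $T$ be the set of previously chosen vertices. It is the same in both graphs and contains exactly one of $1,2$. By (ii), $T\cup\{1,2\}$ is not contained in a hole.

If $|T|=h$, then this is the last round, and Duplicator has an answer because the graphs have the same holes. Otherwise she answers with a vertex $z$ that has the required vector and is such that $T\cup\{z\}$ is not contained in a hole. For $|T|\leq4$, she can take $z\notin U$ by (i) and (iv). For $|T|\geq5$, the set $T$ lies in at most one hole by (iii), and (i) lets her avoid the $h$ vertices of this hole. From then on, the set of chosen vertices in either graph is not contained in a hole. So she has an answer in every round up to $h$ by (i), and in round $h+1$ as well.

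Thus whp $D(G_n)\geq h+2$. This completes the proof of part~1 of Theorem~\ref{th:def}.

\section{Proof of Theorem~\ref{th:def} part 2}
\label{sc:width}

By (\ref{eq:trivial}), (\ref{eq:kappa}) and part~1, whp
$$
h+1\leq\kappa(G_n)+1\leq W(G_n)\leq D(G_n)\leq h+2,
$$
and the last bound improves to $h+1$ if $\mu>n^3$. Together with (\ref{eq:poisson}), this gives, for all $n$,
\begin{equation}
{\sf P}(\kappa(G_n)=h)=1-e^{-\mu}+o(1),\qquad{\sf P}(\kappa(G_n)=h+1)=e^{-\mu}+o(1).
\label{eq:law}
\end{equation}
In view of (\ref{eq:nonadm}), it remains to prove the following for $\mu\leq n^3$: whp, if $G_n$ has an admissible hole of size $h$, then $W(G_n)\leq h+1$. Below, all holes are admissible and have size $h$, and {\it definable} means defined by a formula with $h+1$ variables. By permuting the names of the variables in such a formula, we can make any of them the free one. So membership in a definable set can be used as an atomic formula without increasing the number of variables.

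First, whp the vertex set of every hole is definable. By Claim~\ref{cl:holes}, whp distinct holes share at most $h/2$ vertices. By the remark at the end of Section~\ref{sc:holes}, the expected number of such pairs of holes that induce isomorphic graphs is at most
$$
(1+o(1))\mu^2\,h!\,q^{{h\choose2}-{\lfloor h/2\rfloor\choose2}}=o(1).
$$
So whp, for every hole $(S,a)$, the set $S$ is defined by the formula saying that $x$ belongs to a hole that induces a copy of $G_n[S]$.

Next, for a hole $(S,a)$, let $a'$ be obtained from $a$ by changing the coordinate of the least vertex of $S$. Let $R$ be the set of vertices outside $S$ with vector $a'$. Call the hole {\it useful} if
\begin{itemize}
\item every vertex of the graph $G_n[S]$ is definable in that graph, and the same is true for $G_n[R]$;
\item the vertices outside $S\cup R$ have pairwise distinct neighbourhoods in $R$.
\end{itemize}
Condition on a given $(S,a)$ being a hole. This affects only the pairs between $S$ and its complement. The size of $R$ is binomial with parameters $n-h$ and $p^{h-1}q/(1-p^h)$, so whp $|R|=\Theta(L^2)$. Given $R$, the graphs $G_n[S]$ and $G_n-S$ are still binomial random graphs. The first condition therefore holds whp by (\ref{eq:vertices}), as $O(\ln L)\leq h+1$. The second one fails with probability at most $n^2(p^2+q^2)^{|R|}=o(1)$.

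Hence the expected number of holes that are not useful is $o(\mu)$. If $\mu$ is bounded, then whp all holes are useful. If $\mu\to\infty$, then whp there are more than $\mu/2$ holes, and fewer than $\mu/2$ of them are not useful. So whp, if there is a hole, then there is a useful hole $(S,a)$, and $S$ is definable.

Restricting quantifiers to $S$, we see that every vertex of $S$ is definable in $G_n$. So the set of neighbours of each of these vertices is definable, and hence so is $R$. Restricting quantifiers to $R$, we see that every vertex of $R$ is definable. Every other vertex is determined by its neighbours in $R$, and so it is definable too.

Let $\sigma_u$ define the vertex $u$. Consider the sentence saying that every $x$ satisfies some $\sigma_u$, that every $\sigma_u$ is satisfied, and that $\sigma_u(x)\wedge\sigma_v(y)$ forces $x,y$ to have the same equality and adjacency relations as $u,v$, for all $u,v\in[n]$. It has $h+1$ variables and defines $G_n$. This completes the proof of Theorem~\ref{th:def}.

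\section{Proof of Theorem~\ref{th:dist}}
\label{sc:dist}

We begin with part~1. Let $\kappa=\min\{\kappa(G_n^1),\kappa(G_n^2)\}$. Its distribution follows from (\ref{eq:law}) and independence. By (\ref{eq:trivial}), we only need to show that whp $D(G_n^1,G_n^2)\leq\kappa+1$. The two graphs are isomorphic with probability at most $n!\,q^{{n\choose2}}=o(1)$, so whp $D(G_n^1,G_n^2)\leq D(G_n^1)$. By Theorem~\ref{th:def}, this settles the case $\mu>n^3$, and also the outcomes with $\kappa=h+1$.

Now let $\mu\leq n^3$. Consider pairs consisting of an admissible hole of size $h$ in $G_n^1$ and one in $G_n^2$. The expected number of such pairs that induce isomorphic graphs is at most $\mu^2h!\,q^{{h\choose2}}=o(1)$. If $\kappa=h$, then, outside an event of probability $o(1)$, one of the graphs has an admissible hole of size $h$, inducing a graph $\Gamma$ say. The sentence saying that some admissible hole induces a copy of $\Gamma$ has depth $h+1$, and it is false on the other graph. This proves part~1.

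We turn to part~2. It is enough to prove the upper bounds for the number of variables and the lower bounds for depth. Claim~\ref{cl:extension} and (\ref{eq:kappa}) give $\Pi_h=o(1)$. Call two graphs on $[n]$ {\it $k$-equivalent} if they agree on all sentences of depth $k$. There are finitely many classes, so any union of classes is the set of models on $[n]$ of a sentence of depth $k$.

By part~1, whp $G_n^1$ and $G_n^2$ are not $(h+2)$-equivalent. So the maximum probability of an $(h+2)$-equivalence class is $o(1)$. Adding classes one at a time, we obtain a union of probability $\frac12+o(1)$. Hence $\Pi_{h+2}=\frac14-o(1)$.

The graphs that satisfy $\varphi_h$ form a single $(h+1)$-equivalence class, of probability $e^{-\mu}+o(1)$. By Claim~\ref{cl:extension}, any sentence with $h+1$ variables, or its negation, is true on this whole class. So $\Pi_{h+1}\leq\eta(1-\eta)+o(1)$. If both random graphs fall into the same one of the other classes, then $D(G_n^1,G_n^2)>h+1\geq\kappa+1$. By part~1, the maximum probability of the other classes is therefore $o(1)$. Adding them one at a time to the class of $\varphi_h$, we reach probability $\eta+o(1)$. This gives the matching lower bound.

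\section{Other logics and models of random graphs}

As noted in~\cite{BZ}, Claim~\ref{cl:extension} remains true in infinitary logic with finitely many variables. Our results on the number of variables therefore hold in that logic too.

We have not determined which of its two values $D(G_n)$ takes when $\mu$ lies between the orders $n^2/\ln^3n$ and $n^2/\ln n$. It would be interesting to locate the transition inside this window.

Our proofs require $p$ to be constant, and the statement about depth cannot be extended to all $p=n^{-o(1)}$. Indeed, let $\alpha\in(0,1)$ be irrational and $p=n^{-\alpha}$. Then whp $\kappa(G_n)\leq\lceil1/\alpha\rceil$, whereas $D(G_n^1,G_n^2)\to\infty$ in probability by the 0-1 law of Shelah and Spencer~\cite{SS}. Quantitative bounds in this regime were obtained by Hershko and Zhukovskii~\cite{HZ}. Letting $\alpha$ tend to zero slowly enough, we get $p=n^{-o(1)}$ for which $D(G_n^1,G_n^2)-\kappa(G_n^1)\to\infty$ in probability. This argument says nothing about the number of variables. Is it true that whp $W(G_n)=\kappa(G_n)+1$ whenever $n^{-o(1)}\leq p\leq\frac12$?

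\end{document}
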